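\documentclass[a4paper]{jpconf}
\usepackage{amsmath}

\begin{document}
\title{Density dependence of the atom-dimer Efimov resonance in a thermal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the line shape of an atom-dimer Efimov resonance beyond the approximation of isolated binary collisions, on which the analysis of the Cs resonance [Nature Phys.\ 5, 227 (2009)] rests. Collisions with a third atom replace the slow atom-dimer pairs that relaxation has removed. For a weakly inelastic resonance we sum this effect to all orders in the collision rate and obtain a closed formula with no new parameter. The loss increases, the line becomes asymmetric, and its maximum moves to larger scattering length. For the Cs sample at 170~nK we estimate a change of some tens of percent.
\end{abstract}

\section{Introduction}

Inelastic collisions are the main probe of few-body physics in ultracold gases. At large scattering length $a$, three identical bosons form Efimov's series of trimer states \cite{Efimov,BHreview}, and each crossing of a trimer with a scattering threshold leaves a resonance in the loss rate. Such a resonance was first seen in three-body recombination of Cs \cite{Kraemer}. Knoop {\it et al.}\ then observed its counterpart at the atom-dimer threshold \cite{Knoop}. Atom-dimer resonances have since been measured in Cs at high magnetic field \cite{Zenesini} and, with a precision of better than 2\%, in $^{39}$K \cite{Xie}.

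The zero-temperature theory of these resonances \cite{BH2004} has been refined in two directions. The first is thermal averaging \cite{BH2007,HH}, which proved essential for Cs \cite{KnoopProc}. It describes the data at 170~nK, although it exceeds those at 40~nK by a factor of two. The second is the finite range of the interaction, which is included in van der Waals and multichannel calculations \cite{Wang,Mestrom,Xie}.

All these calculations treat one atom and one dimer in isolation, so that the density enters the rate coefficient at most through the Bose-Einstein distribution. Helfrich and Hammer asked whether four-body processes matter \cite{HH}. Deltuva calculated dimer-atom-atom recombination in the limit of zero collision energy \cite{Deltuva}, but this limit does not apply at a thermally broadened peak. To our knowledge the line shape at finite density has not been calculated.

Here we derive its leading density dependence for a weakly inelastic resonance, with the recoil of the dimer included. The result, equations~(\ref{main}) and (\ref{closed}), reduces to the thermally averaged theory at zero density. It shows that the binary approximation fails long before the gas becomes degenerate. We then discuss the consequences for Cs.

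\section{Atom-dimer resonance in a thermal gas}

We set $\hbar=k_{\rm B}=1$ and consider a few dimers of mass $M$ among atoms of mass $m<M$, density $n$ and temperature $T$. For identical bosons $M=2m$. With the reduced mass $\mu=mM/(m+M)$ we define
\begin{equation}
k_T=\sqrt{2\mu T},\qquad \lambda=\sqrt{2\pi/\mu T},\qquad z=n\,(2\pi/mT)^{3/2},
\end{equation}
where $z$ is the atomic phase-space density. The loss rate coefficient $\beta$ is defined by $\dot n_{\rm D}=-\beta n n_{\rm D}$, with $n_{\rm D}$ the dimer density.

Universal theory gives the complex atom-dimer scattering length $a_{\rm AD}=a\{1.46+2.15\cot[s_0\ln(a/a_*)+i\eta_*]\}$, where $s_0=1.006$, $a_*$ is the resonance position and $\eta_*$ the decay parameter \cite{BHreview,BH2004}. Close to the resonance, and for $\eta_*\ll1$,
\begin{equation}\label{ag}
\frac{1}{a_{\rm AD}}=\alpha+i\gamma,\qquad \alpha\simeq\frac{s_0\ln(a/a_*)}{2.15\,a},\qquad \gamma\simeq\frac{\eta_*}{2.15\,a}.
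\end{equation}
We will only use $\alpha$ and $\gamma>0$, so they may equally be taken from a finite-range calculation. For $k_Ta\ll1$ the scattering amplitude at collision energy $\omega$ is
\begin{equation}\label{f}
f(\omega)=-\frac{1}{\alpha+i\gamma+iK},\qquad K=\sqrt{2\mu\omega},
\end{equation}
with $K$ in the first quadrant for ${\rm Im}\,\omega\geq0$. For $\alpha\gg\gamma$ its pole is a trimer with binding energy $\alpha^2/2\mu$ and decay rate $\Gamma=2\alpha\gamma/\mu$.

The inelastic cross section at relative momentum $k$ is $4\pi\gamma|f|^2/k$. Thermal averaging gives the binary rate coefficient
\begin{equation}\label{binary}
\beta_2=\lambda^3\frac{2\gamma}{\pi\mu}\,I,\qquad I=\int_0^\infty\frac{k^2e^{-k^2/k_T^2}}{|k+w|^2}\,dk,\qquad w=\gamma+i\alpha=|w|e^{i\theta}.
\end{equation}
For $|w|\ll k_T$ this becomes
\begin{equation}\label{Iexp}
I=\frac{\sqrt\pi}{2}k_T+\gamma\ln\frac{|w|^2}{k_T^2}+(\gamma^2-\alpha^2)\frac{\theta}{\alpha}+0.577\,\gamma+O(|w|^2/k_T).
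\end{equation}
The peak is symmetric in $\alpha$, and it turns into a cusp $-\pi|\alpha|/2$ as $\gamma\to0$.

Equation~(\ref{binary}) cannot remain valid as $\gamma\to0$ at fixed density. Elastic collisions then establish full equilibrium, and the loss is proportional to the equilibrium contact \cite{BH2013}, which includes the trimers. For an isolated level, the competition between collisions and decay is described by Lindemann's two-step kinetics \cite{Lindemann,RBC}, which has also been applied to narrow Feshbach resonances \cite{Li,Waseem}. At the centre of an $s$-wave threshold resonance, however, there is no isolated level. The trimer merges with the continuum, and both must be treated coherently.

\section{Method}

We work in the limit
\begin{equation}\label{limit}
\gamma/k_T\to0\qquad\mbox{with $\alpha/\gamma$ and $zk_T^2/\gamma^2$ fixed.}
\end{equation}
Thermal atom-dimer collisions are then elastic and unitarity limited, with cross section $4\pi/(\mu u)^2$ at relative speed $u$. A dimer of speed $v$ collides at the rate
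\begin{equation}\label{nu}
\nu(v)=\frac{4\pi n}{\mu^2}\,\frac{{\rm erf}\big(v\sqrt{m/2T}\big)}{v}.
\end{equation}
We write $\langle\cdots\rangle$ for the Maxwell average over $v$ with mass $m+M$, which describes the centre of mass of a pair. For $M=2m$,
\begin{equation}\label{nubar}
\langle\nu\rangle=\frac{9\sqrt3}{4\pi}\,zT=1.24\,zT.
\end{equation}
We also define $c=\mu\nu/2$ and $\kappa=\max(|\alpha|,\gamma,\sqrt c)$. In the limit~(\ref{limit}), $\kappa\ll k_T$.

A pair with relative momentum $k$ stays correlated for a time $\mu/k^2$. This is comparable to $1/\nu$ only for slow pairs, with $k\sim\kappa$. Such a pair has a size $1/\kappa$, whereas a collision with a third atom extends over $1/k_T$ and lasts a time $1/T$. The third atom therefore strikes the dimer suddenly while the slow atom is far away, which is the condition for the impulse approximation \cite{Chew}.

The dimer velocity in a slow pair differs from $v$ by only $k/M$, so the amplitude for this collision does not depend on the internal state of the pair. Tracing out the third atom then gives the equation of collisional decoherence \cite{HS,VH}. In this equation a dimer at position $\mathbf R$ undergoes jumps $e^{i\mathbf q\cdot\mathbf R}$ at the classical rate for momentum transfer $\mathbf q$. Forward scattering adds a constant energy, which drops out. Each jump gives the relative motion, with coordinate $\mathbf r$, a kick $\mathbf p=-\mathbf q\,m/(m+M)$. At given $v$, the density matrix of the relative motion thus obeys
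\begin{equation}\label{master}
\dot\rho=-i(H\rho-\rho H^\dagger)-\nu\rho+\nu\mathcal K\rho,\qquad
\mathcal K\rho=\overline{e^{i\mathbf p\cdot\mathbf r}\rho\,e^{-i\mathbf p\cdot\mathbf r}}.
\end{equation}
The bar denotes the average over kicks, and $H$ is the pair Hamiltonian with scattering amplitude~(\ref{f}). The loss rate per dimer is ${\rm Tr}\,W\rho$, where $W=i(H-H^\dagger)\geq0$.

Uncorrelated pairs have $\rho=n\lambda^3e^{-k^2/k_T^2}$, which for slow pairs is $n\lambda^3$ times the identity. By detailed balance, such pairs are kicked into the slow region as often as they are kicked out. Equation~(\ref{master}) respects this because $\mathcal K1=1$.

We will find that equation~(\ref{master}) changes $\beta$ by an amount of order $(\kappa/k_T)\beta_2\sim\sqrt z\,\beta_2$. Up to logarithms, the effects that it omits have the following sizes.
\begin{enumerate}
\item A third atom disturbs a collision with $k\sim k_T$ with probability of order $z$. Like the Bose factors, this changes $\beta$ by $O(z\beta_2)$.
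\item The impulse approximation fails if the slow atom is within $1/k_T$ of the dimer. The pair wave function grows as $1/r$ at short distance, so this has probability of order $\kappa/k_T$.
\item The cross section departs from the unitarity limit, and $\nu$ and the forward-scattering energy vary across the slow region. Both effects are of relative order $\kappa/k_T$.
\item A second slow atom lies within $1/\kappa$ with probability $n\kappa^{-3}(\kappa/k_T)^3\sim z$.
\item A dimer survives of order $k_T/\gamma$ elastic collisions. This is long enough for $\rho$ to become stationary, and it keeps the velocity distribution thermal up to $O(\gamma/k_T)$. At that order the distortion changes $\beta_2$ by a factor that does not depend on density. As in Refs.~\cite{BH2007,HH}, we take the distribution to be thermal.
\end{enumerate}
The density-dependent part of $\beta$ is therefore obtained with a relative error of order $\kappa/k_T$. The effective range and atom-atom collisions add errors that vanish with $k_Ta$. These are power-counting estimates, as is usual in kinetic theory, and not mathematical bounds.

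One further process is of the same order as the effect we calculate. A dimer and two atoms can recombine at distances of order $a$ \cite{Deltuva}. Only one hyperangular channel reaches these distances \cite{Rem,PW}, and the thermal flux in it gives the loss rate
\begin{equation}\label{four}
n\beta_4=z^2\Big(1+\frac{2m}{M}\Big)^{3/2}\int_0^\infty\frac{dE}{2\pi}\,e^{-E/T}P_4(E),
\end{equation}
where $0\leq P_4\leq1$ is the reaction probability. This term varies with $\alpha$ only on the scale $k_T$, so it forms a flat background under the peak.

To solve equation~(\ref{master}) we represent the interaction by $H=k^2/2\mu+g|0\rangle\langle0|$. Here $|0\rangle$ is the state $\mathbf r=0$ with a momentum cutoff $\Lambda$, which is removed at the end, and $1/g=\mu/(2\pi a_{\rm AD})-\mu\Lambda/\pi^2$. Then
\begin{equation}\label{W}
W=\frac{\mu\gamma}{\pi}|g|^2|0\rangle\langle0|,\qquad
g+g^2\langle0|(\omega-H)^{-1}|0\rangle=-\frac{2\pi}{\mu}f(\omega).
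\end{equation}
We put $\rho=n\lambda^3(1-X)$, so that $X$ describes the pairs that are missing because of relaxation. It obeys $\dot X=W-i(HX-XH^\dagger)-\nu X+\nu\mathcal KX$. Iterating in the number of kicks gives the stationary solution
\begin{equation}\label{series}
X_\nu=\sum_{j\geq0}(\nu\mathcal R\mathcal K)^j\mathcal RW,\qquad
\mathcal RA=\int_0^\infty dt\,e^{-\nu t}e^{-iHt}Ae^{iH^\dagger t}.
\end{equation}
The binary theory corresponds to $\nu=0$. Collisions therefore add $\lambda^3\langle\Delta\rangle$ to $\beta$, with $\Delta={\rm Tr}\,W(X_0-X_\nu)$.

Let $f(\omega)=\int_0^\infty e^{i\omega t}\tilde f(t)\,dt$. The function $\tilde f$ is integrable, since it behaves as $t^{-1/2}$ at short times and as $t^{-3/2}$ at long times. Equation~(\ref{W}) gives ${\rm Tr}(We^{-iHt}We^{iH^\dagger t})=4\gamma^2|\tilde f(t)|^2$, and hence
\begin{equation}\label{Delta}
\Delta=\Delta_0-\sum_{j\geq1}D_j,\qquad
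\Delta_0=4\gamma^2\int_0^\infty\big(1-e^{-\nu t}\big)|\tilde f(t)|^2dt,
\end{equation}
where $D_j={\rm Tr}\,W(\nu\mathcal R\mathcal K)^j\mathcal RW$. Both $\mathcal R$ and $\mathcal K$ preserve positivity, so $D_j\geq0$ and $\Delta\leq\Delta_0$ for any distribution of kicks.

The terms $D_j$ describe correlations that survive a kick. By Parseval's theorem, $\mathcal RW$ is a mixture of the waves $e^{iKr}/r$ with weight $(\mu\gamma/2\pi^2)|f|^2d\omega$, where $f$ and $K$ are evaluated at $\omega+i\nu/2$. Taking the Fourier transform of the product of two such waves, we find
\begin{equation}\label{D1}
D_1=\nu\Big(\frac{2\mu\gamma}{\pi}\Big)^2\int d\omega\,d\omega'\,|ff'|^2\;
\overline{\frac{1}{p^2}\Big|\arctan\frac{ip}{K+K'}\Big|^2}.
\end{equation}
For $p\gg\kappa$ each frequency integral, with its factor $2\mu\gamma/\pi$, is of order $\gamma\ln(p/\kappa)$. Typical kicks have $p\sim p_T=k_Tm/(m+M)$, and a fraction of order $(\kappa/p_T)^2$ has $p<\kappa$. Since $\Delta_0\sim\nu$, we obtain $D_1/\Delta_0=O(\kappa^2/p_T^2)$, again up to logarithms. The terms with $j\geq2$ are smaller still. They require a second soft kick, or a return from the distance $p_T/\mu\nu\gg1/\kappa$ that the pair covers between kicks. In the limit~(\ref{limit}) we therefore have $\Delta=\Delta_0$.

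\section{Results}

The integral $\Delta_0$ is elementary. Parseval's theorem turns it into
\begin{equation}
\Delta_0=4\gamma^2\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\Big[|f(\omega+i0)|^2-|f(\omega+i\nu/2)|^2\Big].
\end{equation}
Equation~(\ref{f}) implies $\gamma|f|^2={\rm Im}f-|f|^2\,{\rm Re}K$. The terms with ${\rm Im}f$ cancel, because $f(\omega)-f(\omega+i\nu/2)$ is analytic in the upper half-plane and falls off as $|\omega|^{-3/2}$. On the line $\omega+i\nu/2$ we can write $K=x+ic/x$ with $0<x<\infty$. Then $d\omega=(x+c^2/x^3)\,dx/\mu$ and $|f|^2=x^2/|Q|^2$, where $Q(x)=x^2+wx-ic$. This gives $\Delta_0=(2\gamma/\pi\mu)J$, with
\begin{equation}\label{J}
J=\int_0^\infty\bigg[\frac{x^4+c^2}{|Q(x)|^2}-\frac{x^2}{|x+w|^2}\bigg]dx.
\end{equation}
Together with equations~(\ref{binary}) and (\ref{four}), we obtain the line shape at finite density,
\begin{equation}\label{main}
\beta=\frac{16\sqrt\pi\,\gamma}{\mu k_T^3}\,\big(I+\langle J\rangle\big)+\beta_4.
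\end{equation}
In a fit, the term with $I$ may be replaced by any more accurate binary result.

To evaluate $J$ we use $|Q|^2=x^4+2\gamma x^3+|w|^2x^2-2\alpha cx+c^2$. Comparing powers of $x$ verifies the identity
\begin{equation}
\frac{x^4+c^2}{|Q|^2}-1=2\,{\rm Re}\,\frac{(i\gamma b-w)x+cb}{Q},\qquad b=\frac{|w|^2}{2(c+\alpha\gamma)}.
\end{equation}
The numerator on the right is a combination of $Q'$ and a constant. Since ${\rm Re}\,Q>0$ for $x>0$, the change of $\ln Q$ between $0$ and a large $x_0$ is $\ln(x_0^2/c)+i\pi/2$. Over the same interval, the integral of $x^2/|x+w|^2-1$ is $-2\gamma\ln(x_0/|w|)+(\gamma^2-\alpha^2)\theta/\alpha$. In the difference $x_0$ cancels, and we find
\begin{equation}\label{closed}
J=\gamma\ln\frac{c}{|w|^2}+\frac\pi2(\alpha-\gamma b)-(\gamma^2-\alpha^2)\frac\theta\alpha
+{\rm Re}\bigg\{\big[w^2+b(2c-i\gamma w)\big]\frac{\ln x_+-\ln x_-}{x_+-x_-}\bigg\}.
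\end{equation}
Here $x_\pm=(w\pm\sqrt{w^2+4ic})/2$, and the logarithms take their principal values. The singularities at $\alpha=0$, $c+\alpha\gamma=0$ and $x_+=x_-$ are removable. The density enters only through $c=\mu\nu/2$, which is fixed by equation~(\ref{nu}). Equation~(\ref{Delta}) shows that $J$ is a positive, increasing and concave function of the density at every detuning.

We can check this result against the two known limits of section~2. For $\gamma\to0$ at fixed $c$, the square bracket in equation~(\ref{closed}) vanishes and $J=\pi(\alpha+|\alpha|)/2$, whatever the collision rate. This removes the cusp from equation~(\ref{Iexp}). For $\alpha>0$ it adds the loss rate $n\lambda^3\Gamma$, which is the equilibrium number of trimers per dimer times their decay rate, as thermodynamics requires.

For $\alpha\gg\gamma,\sqrt c$ the trimer pole dominates equation~(\ref{series}). Then $W$ reduces to $\Gamma$ and $\mathcal R$ to $1/(\Gamma+\nu)$, while $\mathcal K$ reduces to the probability $s$ that the trimer survives a kick. The series is geometric, and its sum gives
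\begin{equation}\label{Lind}
\Delta=\frac{\Gamma\,\nu(1-s)}{\Gamma+\nu(1-s)},\qquad s=\overline{\Big(\frac{2\alpha}{p}\arctan\frac{p}{2\alpha}\Big)^2}.
\end{equation}
This is Lindemann's formula with the breakup rate $\nu(1-s)$.

We now turn to the centre of the resonance at low density, $c\ll\gamma^2$. Two regions contribute to equation~(\ref{J}) at first order in $c$. The region $x=cy$, with $y\sim1/\gamma$, gives
\begin{equation}
c\int_0^\infty\frac{dy}{(\alpha y-1)^2+\gamma^2y^2}=\frac c\gamma\Big(\frac\pi2+\theta\Big),
\end{equation}
and the region $x\sim\gamma$ gives
\begin{equation}
2\alpha c\int_0^\infty\frac{x\,dx}{|x+w|^4}=\frac c\gamma\big(\cot\theta-\theta\cot^2\theta\big).
\end{equation}
Hence $\Delta_0=\nu F(\theta)$, where $\tan\theta=\alpha/\gamma$ and
\begin{equation}\label{F}
F(\theta)=\frac12+\frac{\theta+\cot\theta-\theta\cot^2\theta}{\pi}.
\end{equation}
This function rises from 0 to 1 across the resonance and equals $1/2$ at $a=a_*$. The correction is thus a step superimposed on the binary peak. For $M=2m$, equations~(\ref{Iexp}) and (\ref{nubar}) give its relative size,
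\begin{equation}\label{linear}
\frac{\langle J\rangle}{I}=1.10\,F(\theta)\,\frac{k_T}{\gamma}\,z.
\end{equation}
For comparison, Bose-Einstein averaging changes the peak by the fraction $2^{-5/2}z=0.18\,z$ at fixed density. It lacks the large factor $k_T/\gamma$, which is proportional to $1/\eta_*$. The background~(\ref{four}) is at most $0.45\,z^2T$, one fifth of the step height $n\lambda^3\langle\nu\rangle=2.28\,z^2T$.

The step displaces the maximum. Near $\alpha=0$, $I$ varies as $-\alpha^2/3\gamma$ and $J$ as $4c\alpha/3\gamma^2$, so the maximum moves to $\alpha=2\langle c\rangle/\gamma$. For $M=2m$ this corresponds to
\begin{equation}\label{shift}
\frac{\delta a}{a_*}=0.62\,\frac{\eta_*}{s_0}\Big(\frac{k_T}{\gamma}\Big)^2z.
\end{equation}
Equations~(\ref{linear}) and (\ref{shift}) require $\langle c\rangle/\gamma^2=0.31\,z(k_T/\gamma)^2\ll1$. An expansion in the density therefore fails already at $z\approx3(\gamma/k_T)^2$, and beyond this point the full expression~(\ref{closed}) is needed. At $\alpha=0$ it approaches $J=\gamma[\ln(c/\gamma^2)-1]$, which grows only logarithmically with density.

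For the Cs sample at 170~nK, the fit values $a_*=397\,a_0$ and $\eta_*=0.034$ \cite{HH,KnoopProc} give $\gamma/k_T=0.095$, where $a_0$ is the Bohr radius. The chemical potential quoted in Ref.~\cite{HH} corresponds to $z=0.2$ at the trap centre and to $z\approx0.1$ on average over the dimer cloud. Thus $\langle c\rangle\approx3.4\,\gamma^2$, which is already beyond the linear regime. At this value of $c$, equation~(\ref{closed}) gives $J=1.24\,\gamma$ at $a=a_*$ and $J=3.38\,\gamma$ at $a=1.07\,a_*$, where $\alpha=2\gamma$. These are 22\% and 59\% of the binary peak value $I=5.7\,\gamma$.

These numbers should be read as upper estimates. The velocity average lowers them, because $J$ is concave, and so do the terms $D_j$. The root-mean-square kick is $4k_T/9=4.7\,\gamma$, and for this kick equation~(\ref{Lind}) gives $s=0.55$ at $\alpha=2\gamma$. This suggests that the true values are smaller by a factor of up to about two. Terms of relative order $\kappa/k_T\approx0.2$ are also omitted. Even so, the effect is much larger than that of Bose-Einstein averaging. In $^{39}$K, by contrast, $\gamma/k_T$ is of order one and no enhancement is expected, which is consistent with the absence of a density dependence in Ref.~\cite{Xie}.

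Finally we consider the two questions left open in Ref.~\cite{KnoopProc}. Our result settles neither, but it constrains their explanation. The 40~nK sample is too close to degeneracy for our calculation to apply. However, both leading density corrections are positive, so they have the wrong sign to explain its low loss rate. Likewise, the loss maximum moves to larger $a$. Correcting for this shift would lower the ratio $a_*/|a_-|=0.47$, where $a_-$ is the position of the recombination resonance, and take it further from the universal value 1.06.

\section{Conclusions}

We have extended the finite-temperature theory of the atom-dimer Efimov resonance to finite density. Relaxation depletes the slow pairs that shape the peak, and elastic collisions with the surrounding gas replace them. For a weakly inelastic resonance this gives the closed line shape of equations~(\ref{main}) and (\ref{closed}). It contains binary thermal averaging, the equilibrium loss rate and Lindemann kinetics as limits.

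The binary theory requires $z\ll\gamma/k_T$, which for small $\eta_*$ is much more restrictive than the absence of quantum degeneracy. Precise values of $a_*$ and $\eta_*$ for such resonances therefore call for an extrapolation to zero density. Measurements at fixed temperature and varying atom number could test the predicted step and shift, neither of which involves a parameter beyond those of the binary theory.

\end{document}
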